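# A greedy proof of the robust Hajnal–Szemerédi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham, Sah, Sawhney and Simkin proved that a graph of minimum degree $(1-1/r)n$ has an optimally spread random $K_r$-factor. We obtain this theorem, at the exact degree threshold, from one random greedy algorithm whose analysis needs only the Chernoff bound. The method also gives short proofs of their theorems on hypergraph matchings and spanning trees.

## 1. Introduction

A random set $M$ is *$q$-spread* if $\mathbb P(S\subseteq M)\le q^{|S|}$ for every set $S$. We regard a $K_r$-factor as a set of cliques. The graph $G(p)$ keeps each edge of $G$ independently with probability $p$.

**Theorem 1** ([1, Theorems 1.7 and 1.8]). *For every $r\ge2$ there is $C$ such that the following hold whenever $r\mid n$ and $G$ is an $n$-vertex graph with $\delta(G)\ge(1-1/r)n$.*

*(a) $G$ has a $C/n^{r-1}$-spread random $K_r$-factor.*

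*(b) $G$ has at least $(n/C)^{(r-1)n/r}$ different $K_r$-factors.*

*(c) For $p=C(\log n)^{2/(r(r-1))}n^{-2/r}$, with high probability $G(p)$ has a $K_r$-factor.*

### Previous proofs

The existence of one factor is the Hajnal–Szemerédi theorem [2], of which DeBiasio [3] recently gave a short proof. Part (c) is due to Johansson, Kahn and Vu [4] for $G=K_n$, and to Allen et al. [5] for $r=3$.

Kelly, Müyesser and Pokrovskiy [6] gave a short proof of Theorem 1 under the stronger hypothesis $\delta(G)\ge(1-1/r+\gamma)n$; see also [7]. They pass to random subsets of bounded size, which requires the slack $\gamma n$.

At the exact threshold and for general $r$, the only proof I know is that of [1]. It uses:

- Szemerédi's regularity lemma;
- a weighted stability version of the fractional Hajnal–Szemerédi theorem from [5];
- a spread theorem for super-regular tuples, proved either by Hall's theorem and regularity inheritance, or by the nibble, iterative absorption and the blow-up lemma;
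- separate constructions for the non-extremal case and two extremal cases.

### What is new

Our proof of (a) uses none of the first three ingredients, and one algorithm covers all cases. For large $n$ its only outside input is the Chernoff bound for binomial and hypergeometric variables. The Hajnal–Szemerédi theorem is needed only for bounded $n$.

The main new device is a *comb*, a greedy rule that sweeps through random layers of vertices and covers almost all of them. The remaining vertices, including the exceptional ones, are traded one at a time into a random reservoir. A single lemma then gives the spread.

The partition into sparse sets and the use of edges inside oversized parts follow [8, 1]. The reservoir is a form of the absorbing method [9]. The comb is an integral counterpart of the greedy argument for the fractional Hajnal–Szemerédi theorem; see [10, Lemma 3.6] and, for fractional stability, [5, Section 7].

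Sections 2–4 prove (a). Section 5, which is not needed for Theorem 1, treats the other two results of [1].

### Deduction of (b) and (c)

This is the standard deduction, as in [1]. By (a), each factor has probability at most $(C/n^{r-1})^{n/r}$, which gives (b). For (c) we use two published theorems.

- **Frankston–Kahn–Narayanan–Park [11].** There is a constant $K$ with the following property. If a family of subsets of $Z$ has a $q$-spread random member, then a binomial random subset of $Z$ of density $\min(1,Kq\log|Z|)$ contains a member with probability $1-o(1)$ as $|Z|\to\infty$.
- **Riordan [12].** Let $r\ge3$ and $\pi=\Theta(n^{1-r}\log n)$. For some $p=O(\pi^{1/\binom r2})$, the binomial random $r$-graph of density $\pi$ can be coupled with $K_n(p)$ so that with high probability every hyperedge is a clique.

By (a) and the first theorem, for a suitable $\pi$ this random $r$-graph contains a $K_r$-factor of $G$ with high probability. For $r=2$ this is (c). For $r\ge3$ the coupling places that factor in $G\cap K_n(p)$, which is distributed as $G(p)$.

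## 2. Links

From now on $n$ is large, and implied constants depend only on fixed parameters such as $r$. While building a factor we record certain pairs of vertices, called *links*. Links need not be edges of $G$. Let $F$ be the random graph of links.

**Lemma 2.**

*(i) Suppose links are added one at a time. Suppose that for every pair $e$, the conditional probabilities of adding $e$ given the past, summed over all steps, never exceed $q$. Then $F$ is $q$-spread.*

*(ii) A uniformly random perfect matching between two disjoint $h$-sets is $3/h$-spread.*

*(iii) If $F_1$ is $q_1$-spread, and $F_2$ is $q_2$-spread given any outcome of $F_1$, then $F_1\cup F_2$ is $(q_1+q_2)$-spread.*

*Proof.* (i) Fix a set $E$ of pairs. Let $b_e$ be $q$, minus the probabilities spent on $e$ so far, plus the number of times $e$ has been added. Suppose the next step adds $e$ with probability $p_e$, and put $a_e=b_e-p_e\ge0$. The expected next value of $\prod_{e\in E}b_e$ is
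$$\prod_{e}a_e+\sum_e p_e\prod_{f\ne e}a_f\le\prod_e(a_e+p_e)=\prod_e b_e .$$
So this product is a nonnegative supermartingale. It starts at $q^{|E|}$, and its final value is at least $1$ if $E\subseteq F$.

(ii) Any $j$ given pairs appear with probability at most $(h-j)!/h!\le(h!)^{-j/h}\le(3/h)^j$.

(iii) Sum over the ways to split $E$ between $F_1$ and $F_2$. ∎

We say that $x$ **picks** $y$ if $y$ is chosen uniformly from a set of $\Omega(n)$ candidates and the link $xy$ is added. If every vertex picks $O(1)$ times, these links satisfy (i) with $q=O(1/n)$.

**Lemma 3.** *Let $F$ be an $O(1/n)$-spread graph on $n$ vertices. Suppose that, on an event of probability at least $1/2$, we have a partition $M$ of the vertices into $r$-sets, each lying in a component of $F$ with at most $D=O(1)$ vertices. Conditioned on this event, $M$ is $O(n^{1-r})$-spread.*

*Proof.* Fix a nonempty ordered family $S$ of disjoint $r$-sets. If $S\subseteq M$, then $F$ contains disjoint trees of order at most $D$ such that every member of $S$ lies in a tree and every tree contains a member of $S$. Call the first member in each tree its leader. There are at most $2^{|S|}$ choices for the set of leaders.

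Given its leader, a tree containing $a$ members of $S$ and $b$ other vertices can be chosen in $O(n^{a-1+b})$ ways, and it has $ra+b-1$ edges. It therefore contributes a factor $O(n^{-(r-1)a})$ to the union bound. Each tree has $O(1)$ choices of $(a,b)$, and the values of $a$ sum to $|S|$. The total is $(O(n^{1-r}))^{|S|}$, and conditioning at most doubles it. ∎

## 3. A partition of the vertices

Put $k=n/r$. Say that $v$ *misses* $u$ if $u\notin N(v)$. The degree condition says that **every vertex misses at most $k$ vertices, itself included**.

Call a set $T$ *$\alpha$-sparse* if $|T|\ge(1-\alpha)k$ and $\Delta(G[T])\le\alpha k$. Then $|T|\le(1+\alpha)k$, and each vertex of $T$ misses at most $2\alpha k$ vertices outside $T$.

Let $\varepsilon_{r+1}=(100r)^{-r}$ and $\varepsilon_j=\varepsilon_{j+1}^{28}$. Take the largest $m\in\{0,\dots,r\}$ for which there are disjoint $\varepsilon_m$-sparse sets $T_1,\dots,T_m$. Put
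$$\varepsilon=\varepsilon_{m+1},\qquad \eta=\varepsilon^{13},\qquad s=s_0=r-m,\qquad s_1=\dots=s_m=1 .$$

For $i\ge1$, let $V_i$ consist of the vertices with at most $k/20$ neighbours in $T_i$. Such a vertex misses more than $k/2$ vertices of $T_i$, so the sets $V_i$ are disjoint. Let $V_0$ consist of all other vertices.

Let $T_0$ consist of the vertices outside $T_1\cup\dots\cup T_m$ that miss at most $\varepsilon^{14}k$ vertices of this union. Then $T_i\subseteq V_i$ for every $i\ge0$. Call the vertices of $T_0\cup\dots\cup T_m$ *typical*. We have the following properties.

- **(P1)** At most $\eta k$ vertices are atypical. Both $|T_i|$ and $|V_i|$ are within $\eta k$ of $s_ik$.
- **(P2)** A vertex of $T_i$ misses at most $\eta k$ vertices of $T_j$ for each $j\ne i$.
- **(P3)** Let $i\ge1$. A vertex of $V_i$ has at most $k/10$ neighbours in $V_i$ and misses at most $k/10$ vertices outside $V_i$. A vertex outside $V_i$ has at least $k/20$ neighbours in $T_i$.
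- **(P4)** $V_0$ contains no $\varepsilon$-sparse set.

Indeed, at most $2\varepsilon^{28}kn$ non-edges leave $T_1\cup\dots\cup T_m$, so at most $2\varepsilon^{14}n\le\eta k/4$ vertices are atypical. This and the definitions give (P1)–(P3). Property (P4) follows from the maximality of $m$, or from (P1) if $m=r$.

Call a set of at most $r$ vertices *tame* if it has at most one atypical vertex, or has exactly two and they lie in the same $V_j$ with $j\ge1$.

**Lemma 4.**

*(a) If $Y$ is tame and $|Y\cap V_i|<s_i$, then $Y$ has at least $k/25$ common neighbours in $T_i$.*

*(b) If $|Y|<s$, then $Y$ has at least $(1-\eta)k$ common neighbours in $T_0$.*

*(c) If $U\subseteq V_0$ and $|U|\ge(1-\varepsilon/2)k$, then at least $\varepsilon k/2$ vertices of $U$ have more than $\varepsilon k$ neighbours in $U$.*

*Proof.* (a) By (P2), the typical members of $Y\setminus V_i$ exclude at most $r\eta k$ vertices of $T_i$. Consider the other members of $Y$. If $i\ge1$, they have at least $k/20$ common neighbours in $T_i$, by (P3). If $i=0$, they miss at most $(s-1)k+k/5$ vertices of $T_0$, and $|T_0|\ge(s-\eta)k$.

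(b) This is immediate from (P1).

(c) Otherwise the remaining vertices of $U$ would form an $\varepsilon$-sparse set. ∎

Parts (b) and (c) let us choose two adjacent common neighbours of $Y$ in $T_0$, with $\Omega(n)$ candidates for each. We call this a *double step*.

When $s=2$ there may be a parity obstruction. In this case call $y,z\in V_0$ *close* if there are at least $\varepsilon^4k^2$ ordered pairs $(x,x')$ of adjacent vertices of $T_0$ with $x\in N(y)$ and $x'\in N(z)$. Say that $V_0$ is *split* if $s=2$ and some pair is not close.

**Lemma 5.** *If $V_0$ is split, it has a partition into two sides, each of size at least $0.9k$, such that every vertex has at least $k/3$ neighbours on its own side and any two vertices on the same side are close.*

*Proof.* Suppose $y,z$ are not close. The sets $N(y)\cap T_0$ and $N(z)\cap T_0$ have size at least $(1-\eta)k$. Delete from each the vertices with more than $\varepsilon^2k$ neighbours in the other. This leaves sets $X,Z$ of size at least $(1-2\varepsilon^2)k$.

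A vertex of $X\cap Z$ would have at most $2\varepsilon^2k$ neighbours in $X\cup Z$, forcing $|X\cup Z|\le(1+2\varepsilon^2)k$. Then $X\cap Z$ would have size at least $(1-6\varepsilon^2)k$ and be $\varepsilon$-sparse. Hence $X\cap Z=\emptyset$.

Each vertex of $X$ misses at least $(1-3\varepsilon^2)k$ vertices of $Z$, and so misses at most $3\varepsilon^2k$ vertices of $X$. The same holds with $X$ and $Z$ exchanged.

Let the first side consist of the vertices of $V_0$ with at least $k/3$ neighbours in $X$. Every other vertex of $V_0$ has at least $k/3$ neighbours in $Z$. The sides contain $X$ and $Z$ respectively. Two vertices on one side have at least $(k/3)(k/3-3\varepsilon^2k)$ pairs $(x,x')$ as required. ∎

## 4. The algorithm

Call a set *balanced* if, for some integer $h$, it has exactly $s_ih$ vertices in each $V_i$. Steps 1–3 build disjoint cliques. Whenever a clique is built or extended vertex by vertex, its first vertex picks each new vertex from the unused candidates.

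### Step 1: Balance the parts

Put $a_i=|V_i|-s_ik$, so that $\sum a_i=0$ and $|a_i|\le\eta k$. This step uses fewer than $\varepsilon^{12}k$ vertices, so Lemma 4 always leaves $\Omega(n)$ unused candidates.

*A crossing edge.* Do this only if $V_0$ is split and $a_0\ge0$. One side has at least $k$ vertices. Every typical vertex $u$ on the other side misses itself, and so has a neighbour $v$ on the first side. Draw uniformly one of these edges $uv$, of which there are at least $k/2$. Make it a link, and extend it to a balanced $r$-clique $Q$ by Lemma 4(a).

*Cores.* For each $i$ with $a_i>0$, choose $a_i$ disjoint $(s_i+1)$-cliques in $V_i$, called cores, as follows.

- Suppose $i\ge1$. Then $G[V_i]$ has minimum degree at least $a_i$, and hence at least $a_ik/2$ edges. Draw $a_i$ edges in turn, each uniformly among those with both ends unused, and make them links. Fewer than $2a_i$ vertices of $V_i$ are used before any draw, so by (P3) there are at least $a_ik/4$ choices. Thus each pair receives total probability at most $4/k$.
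- If $i=0$ and $s\ge1$, build each core in $T_0$ by $s-1$ uses of Lemma 4(a) and a double step.
- If $i=0$ and $s=0$, the cores are the single vertices of $V_0$.

*Extension.* Assign the cores to the indices $j$ with $a_j<0$, giving $|a_j|$ cores to $j$. Every core is tame. By Lemma 4(a), extend each core in $V_i$ assigned to $j$ to an $r$-clique with $s_i+1$ vertices in $V_i$, with $s_j-1$ vertices in $V_j$, and with $s_g$ vertices in every other $V_g$. The uncovered set is now balanced.

*A spare vertex.* Do this only if $V_0$ is split. If $a_0\ge0$, take $Q$ and $u$ as above. If $a_0<0$, let $Q$ be a clique whose core was assigned to $0$, and let $u$ be its only vertex in $V_0$.

In both cases $Q-u$ has at least $k/4$ unused common neighbours on the side not containing $u$. In the first case, $v$ has at least $k/3$ neighbours there. In the second, the atypical vertices of $Q-u$ miss at most $k/5$ vertices there. The other vertices of $Q-u$ are handled by (P1) and (P2).

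Let $u$ pick such a common neighbour $u'$. This *spare* remains uncovered, but is treated as used in Steps 2 and 3.

### Step 2: Choose a reservoir

Let $P_1,\dots,P_r$ be the list consisting of $s$ copies of $V_0$ followed by $V_1,\dots,V_m$. A *standard clique* is an ordered clique $(x_1,\dots,x_r)\in P_1\times\dots\times P_r$ of typical vertices.

A *request* is a sequence $(y_1,\dots,y_{p-1},z)\in P_1\times\dots\times P_p$, where $2\le p\le r$, in which $y_2,\dots,y_{p-1}$ are typical. If $p=s=2$, we also require $y_1$ and $z$ to be close. A standard clique *serves* the request if

- $x_p$ is adjacent to $y_1,\dots,y_{p-1}$, and
- $z$ is adjacent to $x_j$ for every $j\ne p$.

So $z$ can replace $x_p$ in the clique, which frees $x_p$ to join the vertices $y_j$.

**Claim 6.** *Every request is served by at least $\varepsilon^4k^2(k/25)^{r-2}\ge2\varepsilon^5n^r$ standard cliques.*

*Proof.* Choose $x_p$ adjacent to all the $y_j$. Then choose the other entries in order, each adjacent to $z$ and to the entries already chosen.

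If $p>s$, Lemma 4(a) applies to every choice. If $p\le s$, it applies to all but the last choice in $T_0$, so we make the last two choices in $T_0$ together. For $s\ge3$ these must be adjacent common neighbours of at most $s-1$ vertices, and a double step gives at least $\varepsilon^2k^2/2$ pairs. For $s=2$, closeness gives at least $\varepsilon^4k^2$ pairs $(x_2,x_1)$. ∎

Build a *reservoir* of $\lceil\varepsilon^6k\rceil$ standard cliques, one after another. Each entry $x_p$, including $x_1$, is uniform among the unused typical vertices of $P_p$ adjacent to the earlier entries. At most $2\varepsilon^6n$ vertices are used by the end of this step, so Lemma 4(a) provides $\Omega(n)$ candidates.

At most $2r\varepsilon^6n^r\le\varepsilon^5n^r$ standard cliques contain a used vertex. Each of the others is produced next with probability at least $n^{-r}$. So, whatever the past, the next clique serves a given request with probability at least $\varepsilon^5$. By comparison with a binomial variable and the Chernoff bound, with high probability
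$$\text{every request is served by at least }\varepsilon^{11}k/2\text{ reservoir cliques.}\tag{1}$$
Abort if (1) fails.

### Step 3: Sweep with a comb

The uncovered set has $s_ik'$ vertices in each $V_i$, where $k'\ge(1-2\varepsilon^6)k$. Put
$$\ell=\lceil\varepsilon^{12}k\rceil,\qquad J=\lfloor k'/\ell\rfloor-1 .$$
We build $(J-s)\ell$ more standard cliques, one per round. This leaves $s_ih$ uncovered vertices in each $V_i$, where $\ell\le h\le(r+2)\ell$.

In each round we first choose $x_1,\dots,x_s\in T_0$, and then choose one vertex from each of $T_1,\dots,T_m$. By (P1) and (P2), each of the latter choices has at least $\ell-r\eta k\ge\ell/2$ candidates. It remains to choose $x_1,\dots,x_s$ when $s\ge1$.

**Layers.** Let $W$ be the set of vertices of $T_0$ that are unused after Step 2. Then $|W|\ge sk'-\eta k-1\ge Js\ell$. Choose uniformly random disjoint *layers* $L_1,\dots,L_J\subseteq W$, each of size $s\ell$.

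For $v\in V_0$ put $A_v=V_0\setminus N(v)$, and let $D_v$ consist of the vertices of $A_v$ with at most $\varepsilon k$ neighbours in $A_v$. Then $|A_v|\le k$, and $|D_v|<(1-\varepsilon)k$ by (P4).

Both $|V_0\setminus W|$ and $\bigl||W|-sk\bigr|$ are at most $\varepsilon^5k$. So the Chernoff bound shows that, with high probability,
$$\left|\frac{|Z\cap L|}{\ell}-\frac{|Z|}{k}\right|\le\varepsilon^2\tag{2}$$
for every layer $L$ and every set $Z$ of the form $A_v$, $D_v$ or $A_v\cap N(x)$. If $V_0$ is split, we also include its two sides among the sets $Z$. Abort if (2) fails.

In particular, each vertex of $V_0$ misses at most $(1+\varepsilon^2)\ell$ vertices of each layer. The next claim allows double steps inside a layer.

**Claim 7.** *If $U$ is a subset of a layer $L$ and $|U|\ge(1-\varepsilon/8)\ell$, then at least $\varepsilon\ell/8$ vertices of $U$ have at least $\varepsilon\ell/4$ neighbours in $U$.*

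*Proof.* Otherwise the remaining vertices form a set $U'$ with $|U'|\ge(1-\varepsilon/4)\ell$ and $\Delta(G[U'])<\varepsilon\ell/4$. Take $v\in U'$. Then
$$|U'\cap A_v|>(1-\varepsilon/2)\ell>|D_v\cap L|,$$
so some $x\in U'\cap A_v$ lies outside $D_v$. By (2), $x$ has at least $(\varepsilon-\varepsilon^2)\ell$ neighbours in $A_v\cap L$. At most $(\varepsilon/2+\varepsilon^2)\ell$ vertices of $A_v\cap L$ lie outside $U'$. So $x$ has at least $\varepsilon\ell/4$ neighbours in $U'$, a contradiction. ∎

**The comb.** Let $I_j=\{(j-1)\ell+1,\dots,j\ell\}$ and $d=\lceil\varepsilon\ell/20\rceil$. A comb with $s$ teeth, spaced $\ell-d$ apart, slides along the integers:

> In round $t=1,\dots,(J-s)\ell$, tooth $p$ stands at $t+(p-1)(\ell-d)$. If this position is in $I_j$, then $x_p$ is taken from $L_j$.

Within a round, treat the occupied intervals from left to right. Let $p$ be the leftmost tooth in $I_j$, and write its position as $j\ell-b$ with $0\le b<\ell$.

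So far teeth $1,\dots,p-1$ have taken nothing from $L_j$. Tooth $p$ has taken fewer than $\ell-b$ vertices from it, and every later tooth has taken at most $\ell$. Hence $L_j$ has more than $(p-1)\ell+b$ unused vertices. The set $U$ of those adjacent to all of $x_1,\dots,x_{p-1}$ therefore satisfies
$$|U|>b-(p-1)\varepsilon^2\ell\ge b-d/2 .$$
An interval contains at most two teeth, so there are three cases.

- If tooth $p+1$ is also in $I_j$, then $b\ge\ell-d$, and so $|U|\ge\ell-3d/2\ge(1-\varepsilon/8)\ell$. Claim 7 gives $\Omega(n)$ candidates for $x_p$, each of which leaves $\Omega(n)$ candidates for $x_{p+1}$.
- If tooth $p$ is alone and $p\ge2$, then $b\ge d$, because tooth $p-1$ is outside $I_j$. So there are at least $d/2=\Omega(n)$ candidates for $x_p$.
- If tooth $p$ is alone and $p=1$, then $|U|>b\ge0$. Take any $x_1\in U$; the first vertex of a clique need not be random.

Thus every round succeeds. No tooth reaches $I_J$, so all of $L_J$ remains uncovered.

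### Step 4: Trade in the remainder

Let $R$ be the uncovered set, which has $s_ih$ vertices in each $V_i$. If $V_0$ is split, then $R$ meets the two sides in sets of equal parity. If both are odd, replace $u$ by the spare $u'$ in $Q$ and update $R$. Both are now even, and both have size $\Omega(n)$ by (2) applied to $L_J$.

Partition $R$ into $h$-sets $R_p\subseteq P_p$ for $1\le p\le r$. For each $p\ge2$, link $R_1$ to $R_p$ by an independent uniformly random perfect matching. If $V_0$ is split, we divide each side of $R$ equally between $R_1$ and $R_2$, and match $R_1$ to $R_2$ on each side separately.

This partitions $R$ into *teams* $(z_1,\dots,z_r)$ with $z_p\in R_p$. If $s=2$, then $z_1$ and $z_2$ are close in every team.

Process the teams in turn. Put $y_1=z_1$. For $p=2,\dots,r$, consider the unaltered reservoir cliques that serve $(y_1,\dots,y_{p-1},z_p)$. Let $z_1$ pick $y_p$ among their $p$-th entries, and replace $y_p$ by $z_p$ in its reservoir clique. There are at most $rh\le\varepsilon^{11}k/4$ trades in all, so (1) always leaves $\Omega(n)$ candidates.

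The altered reservoir cliques are still cliques, and each team yields a new clique $\{y_1,\dots,y_r\}$. We have built a $K_r$-factor $M$.

### Proof of Theorem 1(a)

With high probability the algorithm does not abort. Every vertex picks $O(1)$ times, and the edge draws in Step 1 give each pair total probability at most $4/k$. The only other links are the $O(1)$ random matchings in Step 4, each of size $\Omega(n)$. By Lemma 2, $F$ is $O(1/n)$-spread.

Before Step 4, the nontrivial components of $F$ are the cliques built so far, with the spare (if any) attached to $Q$. Step 4 joins each team to its own $r-1$ reservoir cliques, and at most one team meets $Q\cup\{u,u'\}$. So every component has at most $r^2+r$ vertices, and every clique of $M$ lies in one component.

Lemma 3 now proves (a) for $n\ge n_0(r)$. For smaller $n$, take one factor given by the Hajnal–Szemerédi theorem and choose $C\ge n_0^{r-1}$. ∎

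## 5. Matchings and trees

Lemma 3 also gives the other two results of [1]. Both already have proofs based on random blocks of bounded size, in [6] and [14] respectively. We keep that idea, but replace the spread bipartite matchings in those proofs by greedy picks. Notation is local to each proof.

For $1\le d<r$, let $\delta_{d,r}$ be the infimum of all $\delta$ with the following property: every $r$-graph of large order $n\in r\mathbb N$ and minimum $d$-degree at least $\delta\binom n{r-d}$ has a perfect matching.

**Theorem 8** ([1, Theorem 1.5]; independently [13]). *Fix $\gamma>0$. Let $H$ be an $r$-graph of large order $n\in r\mathbb N$ with minimum $d$-degree at least $(\delta_{d,r}+\gamma)\binom n{r-d}$. Then $H$ has an $O(n^{1-r})$-spread random perfect matching. Hence, by [11], $H(Cn^{1-r}\log n)$ has a perfect matching with high probability, for some $C=C(d,r,\gamma)$.*

*Proof.* Let $t$ be a large constant multiple of $r$. For $|Z|\in\{0,r\}$, say that a $t$-set $B$ *accepts* $Z$ if $B\cap Z=\emptyset$ and $H[B\cup Z]$ has a perfect matching. Call $B$ *good* if it accepts $\emptyset$.

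A uniformly random $t$-set accepts a given $Z$ with probability at least $1-t^{-3}$. To see this, sample its vertices independently; they are distinct and outside $Z$ with probability $1-o(1)$. Condition on any $d$ entries of $B\cup Z$. Their degree in $B\cup Z$, divided by $\binom{t+|Z|}{r-d}$, has mean at least $\delta_{d,r}+\gamma-O(1/t)$, and each other entry affects it by $O(1/t)$. By McDiarmid's inequality, all these normalized degrees exceed $\delta_{d,r}+\gamma/2$ except with probability $O(t^d)e^{-\Omega(t)}+o(1)$.

If $t\nmid n$, let one vertex pick the other members of a block of size $n\bmod t$, and regard this block as bad. Split the other vertices at random into $t$ equal sets. Link the first set to each of the others by a uniformly random perfect matching. The resulting stars, in random order, form a uniformly random sequence of disjoint blocks of size $t$.

Given its predecessors, each of the first $\lfloor n/(3t^2)\rfloor$ blocks is uniform on a family containing at least half of all $t$-sets. So it is good and accepts a given $Z$ with probability at least $1-4t^{-3}$. With high probability, therefore, every $r$-set is accepted by at least $n/(5t^2)$ good blocks. By Markov's inequality, with probability at least $2/3$ at most $7n/t^3$ vertices lie in bad blocks.

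If both events hold, divide each bad block into $r$-sets. For each such set in turn, one of its vertices picks the centre of a good block that accepts it and has not been picked before. There are at least $n/(10t^2)$ candidates. Take a perfect matching in each good block together with the $r$-set it received, if any. Components of links have at most $t^2+t$ vertices, so Lemmas 2 and 3 apply. ∎

For trees we use, as in [14], the rooted Komlós–Sárközy–Szemerédi theorem [15, Theorem 4.4]. It states that, for fixed $\gamma,\Delta$ and large $n$, an $n$-vertex graph of minimum degree at least $(1/2+\gamma)n$ contains every $n$-vertex tree of maximum degree at most $\Delta$, with the image of one vertex prescribed. The final exchange below comes from [16].

**Theorem 9** ([1, Theorem 1.11]). *Fix $\gamma>0$ and $\Delta$. Let $G$ be a graph and $T$ a tree, both of large order $n$, with $\delta(G)\ge(1/2+\gamma)n$ and $\Delta(T)\le\Delta$. Then $G$ has a random copy of $T$ whose edge set is $O(1/n)$-spread. Hence, by [11], $G(C\log n/n)$ contains $T$ with high probability, for some $C=C(\gamma,\Delta)$.*

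*Proof.* We construct an embedding $\varphi$, with links on $V(T)\sqcup V(G)$, and abort if any of the likely events below fails. Let $t$ be a large constant. Root $T$ and repeatedly cut off a minimal branch with at least $t$ vertices. In reverse order, this partitions $T$ into subtrees, called pieces, of order at most $\Delta t$. Each piece after the first has order at least $t$ and is joined to the earlier pieces by one edge.

*Reservoir.* Let $T'$ be the largest initial union of pieces with at most $\gamma n/2$ vertices. The root picks any image. Each further vertex of $T'$ picks an unused neighbour of its parent's image.

At most $n/t$ vertices of $T'$ have a neighbour outside $T'$. So we can fix in advance a set $X$ of at least $\gamma n/(4\Delta^2+4)$ vertices whose closed neighbourhoods are disjoint and lie in $T'$. Say that $x\in X$ *serves* $(y,z)\in V(G)^2$ if $\varphi(x)\in N(y)$ and $\varphi(N_T(x))\subseteq N(z)$.

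Any two vertices of $G$ have at least $2\gamma n$ common neighbours, so each pick lands in a prescribed neighbourhood with conditional probability at least $\gamma$. The number of vertices serving $(y,z)$ therefore dominates $\mathrm{Bin}(|X|,\gamma^{\Delta+1})$. With high probability it is at least $cn$ for all $(y,z)$, where $c>0$ does not depend on $t$.

*Bulk.* Draw the unused vertices of $G$ in uniformly random order. With high probability, as long as at least $n/t$ are undrawn, every vertex is adjacent to at least a $(1/2+\gamma/3)$-fraction of the undrawn vertices.

To embed the next piece $P$, draw $|P|$ vertices and add the image of the earlier vertex to which $P$ is joined. By the Chernoff bound, this set spans a graph of relative minimum degree at least $1/2+\gamma/4$, except with probability at most $1/t$. If it does, embed $P$ by the rooted theorem. Otherwise discard the drawn vertices and try again. Stop once fewer than $2n/t$ vertices are undrawn.

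By Markov's inequality, with probability at least $2/3$ at most $3n/t$ vertices are discarded. Given the past, the image of $P$ contains $j\ge1$ specified vertices with probability at most $\sum_{a\ge0}t^{-a}(\Delta t^2/n)^j$. So the pairs $x\varphi(x)$ from this phase form an $O(1/n)$-spread graph. Make them links.

*Remainder.* Between $n/t$ and $5n/t$ vertices of $T$ remain. Link them to the unoccupied vertices of $G$ by a uniformly random perfect matching, and process them with parents first. Suppose $x'$ is matched to $z$ and its parent has image $y$. Let $x'$ pick a previously unpicked $x\in X$ that serves $(y,z)$; there are at least $cn-5n/t$ candidates. Give $x'$ the image of $x$, and move $x$ to $z$.

This completes the embedding. Each pair $\{x,\varphi(x)\}$ lies in a component of links with at most four vertices. By Lemma 3 with $r=2$, conditioned on success, any $j$ prescribed values of $\varphi$ occur with probability at most $(K/n)^j$ for a constant $K\ge1$.

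Finally, a forest $E\subseteq E(G)$ with $b\le|E|$ components has at most $n^b\Delta^{|E|}$ embeddings into $T$. Hence
$$\mathbb P\bigl(E\subseteq\varphi(E(T))\bigr)\le n^b\Delta^{|E|}(K/n)^{|E|+b}\le(\Delta K^2/n)^{|E|}.\qquad∎$$
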